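\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Jd}{\mathcal{J}^\delta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oA}{\mathbf{1}_{\{|z|\le A\}}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\par\smallskip}

\begin{document}

\title[Recovery of a nonlocal front behind an obstacle]{Uniform recovery and Gaussian asymptotics of nonlocal fronts behind an obstacle}
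\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a bistable equation with nonlocal dispersal outside a compact obstacle $K\subset\R^N$. Brasseur and Coville constructed an entire solution issued from a planar front and conjectured that its large time convergence is uniform in space. We prove this conjecture for every obstacle. Existence, uniqueness and recovery of the front are also extended to integrable kernels with no moment condition. For compactly supported kernels we find the leading term of the disturbance: it is a multiple of the heat kernel in the transverse variables. The resulting rate $t^{-(N-1)/2}$ is shown to be optimal. Finally, we exhibit an obstacle for which the invasion is complete with the Euclidean distance and incomplete with the geodesic distance.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

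Travelling fronts have been the basic description of an invasion ever since the papers of Fisher \cite{Fi} and of Kolmogorov, Petrovskii and Piskunov \cite{KPP}. In the bistable case their stability in a homogeneous medium is well understood. It goes back to Fife and McLeod \cite{FM} in one dimension. In higher dimensions, small localised perturbations decay algebraically \cite{Xin,Ka}, large ones decay as well \cite{MNT}, and the position of the interface follows a viscous Hamilton--Jacobi equation \cite{RR,RW}. When the Laplacian is replaced by a convolution operator, fronts were constructed in \cite{BFRW,Ch}, and their stability under small multidimensional perturbations was proved by Faye \cite{Fa}.

Berestycki, Hamel and Matano \cite{BHM} asked what becomes of a planar front $\phi(x_1+ct)$ which meets a compact obstacle $K$. For the Laplacian with Neumann conditions in $\Omega:=\R^N\setminus K$, they found an entire solution $u$ issued from this front, and a stationary state $u_\infty$, such that
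\begin{equation}\label{unif}
\sup_{x\in\Ob}\,|u(t,x)-u_\infty(x)\,\phi(x_1+ct)|\longrightarrow0\quad\text{as }t\to+\infty.
\end{equation}
Results of this kind are now available, when $u_\infty\equiv1$, for lattices \cite{HHV}, monotone systems \cite{YS} and periodic media \cite{Sh}.

This article is concerned with the nonlocal model of Brasseur and Coville \cite{BC},
\begin{equation}\label{P}\tag{P}
\partial_tu=Lu+f(u)\ \text{ in }\R\times\Ob,\qquad Lu(x):=\int_\Omega J(\delta(x,y))\,(u(y)-u(x))\,dy,
\end{equation}
where the distance $\delta$ describes how the population perceives the obstacle. They assume that $J$ is compactly supported and has some Besov regularity, and that
\begin{equation}\label{nondeg}
\max_{[0,1]}f'<\inf_\Omega\Jd,\qquad\text{where }\Jd(x):=\int_\Omega J(\delta(x,y))\,dy.
\end{equation}
Their main result \cite[Theorem 2.1]{BC} provides the entire solution and a \emph{locally} uniform version of \eqref{unif}. This does not describe the interface, which leaves every compact set. They also show that the interface stays at a bounded distance from that of the planar front, and they conjecture that \eqref{unif} holds \cite[Section 2.4]{BC}. Qiao, Li and Sun \cite{QLS} proved \eqref{unif} for convex obstacles and their small deformations, with the Euclidean distance and a compactly supported $C^1$ kernel, under \eqref{nondeg}. Both papers leave open the case of general obstacles and that of kernels with unbounded support.

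Our purpose is to settle these two questions and then to determine how fast the front recovers. We are not aware of an earlier sharp rate for a front passing an obstacle, even with local diffusion.

\subsection{Notations and definitions}
We write $n:=N-1$, $x=(x_1,x')\in\R\times\R^n$ and
$$\xi:=x_1+ct.$$
The supremum norm in space is $\|\cdot\|$. We use the letter $J$ also for the function $J(|\cdot|)$ on $\R^N$, and we set $J_1(y_1):=\int J(y_1,y')\,dy'$ and $L_0v:=J*v-v$.

As in \cite{BC}, a distance $\delta$ on $\Ob$ is \emph{quasi-Euclidean} if $\delta(x,y)\ge|x-y|$, with equality when $[x,y]\subset\Ob$. The Euclidean distance and the geodesic distance $d_\Omega$ are examples. For $x\in\Ob$ we put
$$k(x,y):=J(\delta(x,y))\one_\Omega(y),\qquad\rho(x):=\int_{\R^N}|k(x,y)-J(x-y)|\,dy,$$
and we let $\rho:=0$ outside $\Ob$. For a bounded function $v$ on $\R^N$ we then have
\begin{equation}\label{osc}
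|Lv-L_0v|\le\rho\,(\sup v-\inf v)\quad\text{in }\Ob.
\end{equation}
The \emph{$J$-covering property} of \cite{BC} means that any point of $\Ob$ is reached from any other by finitely many steps $x\mapsto y\in\operatorname{supp}k(x,\cdot)$, supports being essential supports. Lastly, for $p:\R^N\to\R$ we set
$$p^*(r):=\sup_{|x|\ge r}|p(x)|,\qquad\|p\|_*:=\int_0^\infty p^*(r)\,dr.$$

\subsection{Assumptions}
The following hypotheses are in force in the whole paper.
\begin{itemize}
\item[(H1)] $N\ge2$, $K$ is compact, and $\delta$ is a quasi-Euclidean distance on $\Ob$.
\item[(H2)] $f\in C^1([0,1])$, $f(0)=f(1)=0$, $f'(0)<0$ and $f'(1)<0$.
\item[(H3)] $J\ge0$, $\int_{\R^N}J=1$, the map $x\mapsto k(x,\cdot)$ is bounded and continuous from $\Ob$ to $L^1$, and $\|\rho\|_*<\infty$.
\item[(H4)] There are $c>0$ and a continuous increasing $\phi:\R\to(0,1)$ with $\phi(-\infty)=0$, $\phi(+\infty)=1$ and $c\phi'=J_1*\phi-\phi+f(\phi)$.
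\end{itemize}
We extend $f$ to $\R$ by its tangent lines at $0$ and $1$.

\begin{remark}
The condition $\|\rho\|_*<\infty$ is automatic if $J$ is compactly supported, or if $J$ is non-increasing, or if $\delta$ is Euclidean (Proposition~\ref{prop:rho}). Thus (H1)--(H4) follow from the standing assumptions of \cite{BC}. For the Euclidean distance, (H3) holds for \emph{every} radial probability density.
\end{remark}

\section{Main results}

\subsection{Existence and uniform recovery}
The first result requires no decay or smoothness of $J$ beyond (H3). It does not require \eqref{nondeg} either.

\begin{theo}[Uniform recovery]\label{th:main}
Problem \eqref{P} has a unique bounded entire solution $u$ such that
\begin{equation}\label{past}
\|u(t,\cdot)-\phi(\xi)\|\to0\quad\text{as }t\to-\infty.
\end{equation}
It is continuous, $0\le u\le1$ and $\partial_tu\ge0$, with strict inequalities under the $J$-covering property. Moreover,
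\begin{equation}\label{far}
\sup_{t\in\R}\,|u(t,x)-\phi(x_1+ct)|\to0\quad\text{as }|x|\to\infty.
\end{equation}
The pointwise limit $u_\infty:=\lim_{t\to+\infty}u(t,\cdot)$ solves $Lu_\infty+f(u_\infty)=0$ in $\Ob$ and tends to $1$ at infinity. The uniform convergence \eqref{unif} holds if and only if $u_\infty$ is continuous. In particular, it holds under \eqref{nondeg}.
\end{theo}

\subsection{The sharp rate and the profile of the disturbance}
For $D>0$ and $x'\in\R^n$, let $G_t(x'):=(4\pi Dt)^{-n/2}e^{-|x'|^2/(4Dt)}$.

\begin{theo}[Gaussian asymptotics]\label{th:gauss}
Suppose that $J$ is supported in $[0,R_J]$ and that $f\in C^{1,1}([0,1])$. Let $D=D(J,f)>0$ be given by \eqref{defD}. There are $m\in\R$ and $C,\nu>0$ such that, as $t\to+\infty$,
\begin{equation}\label{gauss}
\big|u(t,x)-\phi(\xi)-m\,\phi'(\xi)\,G_t(x')\big|\le o\big(t^{-\frac{N-1}2}\big)+Ce^{-\nu|x|},
\end{equation}
where the first term on the right is uniform in $x\in\Ob$. If $u_\infty\equiv1$, the second term can be omitted.
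\end{theo}

Seen from the front, the obstacle and the distance are therefore reduced to the single number $m$. If $u_\infty\equiv1$, as for the convex obstacles of \cite{BCHV} and \cite[Theorem 2.5]{BC}, then
$$(4\pi Dt)^{\frac{N-1}2}\,\|u(t,\cdot)-\phi(\xi)\|\longrightarrow|m|\,\|\phi'\|.$$
The exponent cannot be improved, whatever the datum $(J,f)$.

\begin{theo}[Optimality]\label{th:opt}
In Theorem~\ref{th:gauss}, let $\delta$ be Euclidean and $K=[0,R_J]\times[-R,R]^{N-1}$. There is $c_0>0$ such that $m\le-c_0R^{N-1}$ for all large $R$.
\end{theo}

\subsection{The influence of the distance}
The same tools confirm \cite[Conjecture 2.12]{BC} for the geodesic distance. We make no claim on the other distances mentioned there.

\begin{theo}\label{th:geo}
For each $N\ge2$ there are $K$, $J$ and $f$, satisfying all the assumptions of \cite[Theorem 2.1]{BC} for both distances below, such that $u_\infty\equiv1$ if $\delta$ is Euclidean, while $0<u_\infty<1$ in $\Ob$ if $\delta=d_\Omega$.
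\end{theo}

\subsection{Some open problems}
We obtain no rate when $J$ has unbounded support, and none near the obstacle when $u_\infty\not\equiv1$. We also do not know whether $m$ can be positive.

\subsection{Organization of the paper}
Section~\ref{s:cauchy} gathers the comparison tools. The entire solution is built in Section~\ref{s:before}, and the proof of Theorem~\ref{th:main} ends in Section~\ref{s:after}. Its main idea is that a single slowly oscillating Fourier mode lowers the largest phase shift by a fixed amount, however wide the disturbance is. Theorem~\ref{th:gauss} is proved in Section~\ref{s:gauss}, and Theorems~\ref{th:opt} and~\ref{th:geo} in Section~\ref{s:geom}. The Appendix contains the facts on radial kernels that we use.

\section{The Cauchy problem and some barriers}\label{s:cauchy}

Set $\cP v:=\partial_tv-Lv-f(v)$ and $\cP_0v:=\partial_tv-L_0v-f(v)$. By (H3), the Cauchy problem is an ordinary differential equation with Lipschitz right-hand side, both in $C_b(\Ob)$ and in the space of bounded Borel functions. The functions we compare are always Borel, and bounded and Lipschitz in $t$ on bounded time intervals. A statement containing $\pm$ stands for two separate statements.

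\begin{lemma}[Comparison principle]\label{le:comp}
Suppose that $v\le V$ at time $t_0$ and that, for every $x$, we have $\cP v\le\cP V$ at almost every $t\in[t_0,t_1]$ for which $v(t,x)>V(t,x)$. Then $v\le V$ on $[t_0,t_1]$. The same holds for $\cP_0$ in $\R^N$.
\end{lemma}
\begin{proof}
The function $p:=(v-V)_+$ satisfies $\partial_tp\le\int k(\cdot,y)p(t,y)\,dy+\|f'\|p$ and vanishes at $t_0$. Apply Gr\"onwall's lemma.
\end{proof}

By (H4), $\phi\in C^2$ and $c\phi''=J_1*\phi'-\phi'+f'(\phi)\phi'$. Hence
\begin{equation}\label{harnack}
\phi'(z+y)\ge e^{-Cy}\phi'(z)\quad\text{for }y\ge0,
\end{equation}
and so $\phi'>0$. The same equation gives $\phi'\in W^{1,1}(\R)$. The suprema of $\phi'$ over the intervals $[j,j+1]$ are thus summable, and so are those of $J_1*\phi'$. Therefore
\begin{equation}\label{amalgam}
\sum_{j\in\mathbb Z}\ \sup_{[j,j+1]}\big(\phi'+|\phi''|\big)<\infty.
\end{equation}

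Fix $\gamma\in(0,1)$ and $\eta_0\in(0,1/10)$ such that $f'\le-2\gamma$ outside $(4\eta_0,1-4\eta_0)$. Fix $A>0$ with $\phi(-A)\le\eta_0$ and $\phi(A)\ge1-\eta_0$, and put
$$\zeta:=\min_{[-A-1,A+1]}\phi',\qquad\Lambda:=\|f'\|+2\gamma.$$
If $q\ge0$ and $|v-\phi(z)|+q\le3\eta_0$, then
\begin{equation}\label{fq}
\mp\big(f(v\pm q)-f(v)\big)\ge2\gamma q-\Lambda q\oA.
\end{equation}
Let $h=h(t,x')$, $q=q(t,x)$ and $z:=\xi+h$. By (H4) and \eqref{fq}, wherever $0\le q\le3\eta_0$,
\begin{equation}\label{basic}
\pm\cP_0\big(\phi(z)\pm q\big)\ge\pm\big(\phi'(z)\partial_th-\cN[h]\big)+\cM q,
\end{equation}
where
\begin{align*}
\cN[h]&:=\int J(y)\big[\phi\big(z+y_1+h(t,x'+y')-h(t,x')\big)-\phi(z+y_1)\big]dy,\\
\cM q&:=\partial_tq-L_0q+2\gamma q-\Lambda q\oA.
\end{align*}
The choice $q=\eps e^{-\gamma(t-t_0)}$, $h=\pm\zeta^{-1}\Lambda\int_{t_0}^tq$ is that of Fife and McLeod \cite{FM}. It shows that a solution of $\cP_0U=0$ with values in $[0,1]$ satisfies
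\begin{equation}\label{FM}
\|U(t)-\phi(x_1+ct)\|\le C\|U(t_0)-\phi(x_1+ct_0)\|\quad\text{for }t\ge t_0.
\end{equation}

To absorb the error \eqref{osc} we use the resolvent $\cR p:=\sum_{j\ge0}(1+\gamma)^{-j-1}J^{*j}*p$. For bounded $p\ge0$, the definition and Lemma~\ref{le:star} give
\begin{equation}\label{res}
\gamma\cR p-L_0\cR p=p,\qquad\cR p\ge p/2,\qquad\|\cR p\|_*\le C\|p\|_*.
\end{equation}

\section{Before the encounter with the obstacle}\label{s:before}

\subsection{Two stability estimates}
For $x$ in a bounded set, the functions $k(x,\cdot)$ form a relatively compact subset of $L^1$. Since $\rho\to0$ at infinity, it follows that
\begin{equation}\label{small}
\|(L-L_0)\phi(x_1+a)\|\to0\quad\text{as }a\to-\infty.
\end{equation}

\begin{lemma}\label{le:stab}
For each $\eta\in(0,\eta_0]$ there is $T_\eta<0$ with the following property. If $v$ solves $\cP v=0$ and $\|v-\phi(\xi)\|\le\eta$ at a time $t_0\le T_\eta$, then $\|v-\phi(\xi)\|\le C\eta$ on $[t_0,T_\eta]$. The constant $C$ does not depend on $\eta$ or $t_0$.
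\end{lemma}
\begin{proof}
Let $g_0:=\cR(2\rho)$ and $V^\pm:=\phi(z)\pm q$, where $z=\xi\pm s(t)$ and
$$q:=\min\{g_0,\eta\}+\eta e^{-\gamma(t-t_0)},\qquad s(t):=\frac\Lambda\zeta\int_{t_0}^t\Big(\eta e^{-\gamma(\tau-t_0)}+g_0^*(c|\tau|/2)\Big)d\tau.$$
If $T_\eta$ is negative enough, then $s\le C\eta$ by \eqref{res}, and $|z|\le A$ forces $|x|\ge c|t|/2$. Thus $\phi'(z)\dot s\ge\Lambda q\oA$.

Where $g_0<\eta$ we have $L_0q\le L_0g_0$. There \eqref{basic} gives $\pm\cP_0V^\pm\ge2\rho$, and $\pm\cP V^\pm\ge0$ by \eqref{osc}. Where $g_0\ge\eta$, the function $q(t,\cdot)$ is maximal, so that $Lq\le0$. There \eqref{fq} and \eqref{small} give $\pm\cP V^\pm\ge\gamma\eta-|(L-L_0)\phi(z)|\ge0$. Hence $V^-\le v\le V^+$.
\end{proof}

\begin{lemma}\label{le:contr}
There are $\eta_1>0$, $T_*\in\R$ and $C$ with the following property. Let $v,\tilde v$ solve $\cP v=\cP\tilde v=0$ on $[t_0,T+1]$, where $T\le T_*$, and let $\|v-\phi(\xi)\|\le\eta_1$ on this interval. If $\pm(\tilde v-v)\le\eps$ at $t_0$, with $0<\eps\le\eta_1$, then $\pm(\tilde v-v)\le C\eps$ on $[t_0,T]$.
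\end{lemma}
\begin{proof}
Let $B:=2\Lambda/(c\zeta)$. The operator $L$ is bounded. So the equation and \eqref{small} give $|\partial_tv-c\phi'(\xi)|\le\min\{c\zeta/2,\gamma/B\}$ if $\eta_1$ is small and $T_*$ is very negative. Put $q:=\eps e^{-\gamma(t-t_0)}$ and $s:=B\int_{t_0}^tq$. We may assume that $s\le1$ and $\dot s\le1$. With $z=x_1+c(t\pm s)$, \eqref{fq} yields
$$\pm\cP\big(v(t\pm s,x)\pm q\big)\ge q\,\big(B\,\partial_tv(t\pm s,x)+\gamma-\Lambda\oA\big)\ge0.$$
We conclude by Lemma~\ref{le:comp}, as $\partial_tv$ is bounded and $s\le C\eps$.
\end{proof}

\subsection{Construction of the entire solution}\label{ss:constr}
Let $u_j$ be the solution with $u_j(-j,x)=\phi(x_1-cj)$. It is continuous and takes values in $[0,1]$. By Lemma~\ref{le:stab}, $\|u_j-\phi(\xi)\|\le C\eta$ on $[-j,T_\eta]$ for every $\eta$. In particular $\sup_{i\ge j}\|u_i(-j)-u_j(-j)\|\to0$ as $j\to\infty$. By Lemma~\ref{le:contr}, and by Gr\"onwall's lemma for later times, $(u_j)$ converges uniformly on $I\times\Ob$ for each bounded interval $I$. The limit $u$ is a continuous entire solution and satisfies \eqref{past}.

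If $\tilde v$ is another bounded entire solution satisfying \eqref{past}, Lemma~\ref{le:contr} with $t_0\to-\infty$ gives $\tilde v=u$ for very negative times, hence for all times. The choice $\tilde v=u(\cdot+\tau,\cdot)$ with $\tau>0$ gives $\tilde v\ge u$ in the same way. So $p:=\partial_tu\ge0$.

The strict inequalities follow as in \cite{BC}. We have $\partial_tp\ge\int k(\cdot,y)p(t,y)\,dy-Cp$. If $p(t_0,x_0)=0$, then for all $t\le t_0$ the function $p(t,\cdot)$ vanishes at $x_0$, and therefore on $\operatorname{supp}k(x_0,\cdot)$. Under the covering property it vanishes everywhere, which contradicts \eqref{past}. Hence $p>0$ and $0<u<1$.

\subsection{Behaviour far from the obstacle}
From now on, $w:=u-\phi(\xi)$.

\begin{lemma}\label{le:far}
For $t_0\le t$ and $x\in\Ob$,
\begin{equation}\label{duh}
|w(t,x)|\le C\|w(t_0)\|+\int_0^{t-t_0}e^{\Lambda\tau}\big(e^{\tau J*}\rho\big)(x)\,d\tau.
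\end{equation}
Consequently, for every $T$, $\sup_{t\le T}|w(t,x)|\to0$ as $|x|\to\infty$.
\end{lemma}
\begin{proof}
Let $U$ solve $\cP_0U=0$, with $U(t_0)=u(t_0)$ in $\Ob$ and $U(t_0)=\phi(\xi)$ elsewhere. Extend $u$ by $U$ outside $\Ob$. By \eqref{osc}, $p:=|u-U|$ satisfies $\partial_tp\le J*p+\Lambda p+\rho$. Together with \eqref{FM}, this proves \eqref{duh}. The integral tends to $0$ as $|x|\to\infty$, uniformly in $t\in[t_0,T]$. Now let $t_0\to-\infty$ and use \eqref{past}.
\end{proof}

\begin{lemma}\label{le:ball}
There are $R_1$ and $C$ such that $u(t,x)\ge1-\eta_0$ if $|x|\ge R_1$ and $t\ge C|x|$. Moreover, there is $\rho_0=\rho_0(J,f)>0$ such that $u_\infty\equiv1$ whenever $\|\rho\|\le\rho_0$.
\end{lemma}
\begin{proof}
Let $\eta:=\min\{\eta_0/2,c\zeta/(2\Lambda)\}$ and $\rho_0:=\gamma\eta$. Given a path $p(t)$ with $|\dot p|\le c/2$, set $z:=R-|x-p(t)|$ and $V:=\phi(z)-\eta$.

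Let $e$ be a unit vector with $x-p=|x-p|e$. The difference between $\phi(R-|x+y-p|)$ and $\phi(z-y\cdot e)$ is at most $\min\{1,C|y|^2/R\}$ if $|x-p|\ge R/2$. It is at most $1-\phi(R/2-|y|)$ otherwise. As $J$ is radial, we get $L_0V=c\phi'(z)-f(\phi(z))+o(1)$ uniformly as $R\to\infty$. Fix $R$ so large that this error is below $\gamma\eta$ and $\phi(R)\ge1-\eta$. By \eqref{fq},
$$\cP_0V\le-\tfrac c2\phi'(z)-2\gamma\eta+\Lambda\eta\oA+\gamma\eta\le-\rho_0.$$
Hence $\cP V\le0$ wherever $\rho\le\rho_0$.

The set $\{V>0\}$ is a ball of fixed radius centred at $p$. Choose $R_1$ such that this ball misses $K$, and $\rho\le\rho_0$ on it, whenever $|p|\ge R_1$. By Lemma~\ref{le:far}, $V\le u$ at $t=0$ if $p(0)$ is far enough on the positive $x_1$-axis. Since $N\ge2$, we can move $p$ within $\{|p|\ge R_1\}$ to any point $x$ of this set, in a time at most $C|x|$. Lemma~\ref{le:comp} gives $u\ge1-2\eta$ at $x$ from then on.

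If $\|\rho\|\le\rho_0$, any path is allowed, and $u_\infty\ge1-\eta_0$ in $\Ob$. Now $\partial_tu$ converges pointwise to $Lu_\infty+f(u_\infty)$, which must therefore vanish. Comparing $u_\infty$ with the solution of $\dot y=f(y)$, $y(0)=1-\eta_0$, we find $u_\infty\equiv1$.
\end{proof}

\section{Uniform recovery after the encounter}\label{s:after}

\subsection{Removing the obstacle}
Set $g:=\min\{1,\cR(3\rho+2\cdot\one_{B_{R_1}})\}$. By \eqref{res},
\begin{equation}\label{g}
\|g\|_*<\infty,\qquad g=1\text{ in }B_{R_1},\qquad\gamma g-L_0g\ge3\rho\ \text{ where }g<1.
\end{equation}
The next lemma turns barriers in $\R^N$ into barriers for $u$.

\begin{lemma}\label{le:transfer}
There is $C$ and, for each $\eta\in(0,\eta_0]$, a number $\ell_\eta$, with the following property. Let $t_1>t_0\ge\ell_\eta$. Let $h(t,x')$ and $q(t,x')$ be defined for $t\in[t_0,t_1]$, with $ct_0+h\ge\ell_\eta$, $0\le q\le\eta_0$ and
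\begin{equation}\label{adm}
\pm\big(\phi'(z)\partial_th-\cN[h]\big)+\cM q\ge0\quad\text{for every value of }z\in\R.
\end{equation}
If $\pm(u-\phi(\xi+h))\le g+\eta$ at time $t_0$, then on $[t_0,t_1]$
$$\pm\big(u-\phi(\xi+h\pm C\eta)\big)\le g+q+\eta e^{-\gamma(t-t_0)}.$$
\end{lemma}
\begin{proof}
Write $\ell=\ell_\eta$ and let $V^\pm:=\phi(z)\pm(g+q+\eta e^{-\gamma(t-t_0)})$, where $z=\xi+h\pm s(t)$ and
$$s(t):=\frac\Lambda\zeta\int_0^{t-t_0}\big(\eta e^{-\gamma\tau}+g^*(\ell/2+c\tau)\big)d\tau.$$
If $\ell$ is large, then $s\le C\eta$, and $z\le A$ forces $|x|\ge\ell/2+c(t-t_0)$. By \eqref{basic}, \eqref{g} and \eqref{adm}, we get $\pm\cP_0V^\pm\ge3\rho$ where $g<\eta_0$. So $\pm\cP V^\pm\ge0$ there, by \eqref{osc}.

The set $\{g\ge\eta_0\}$ is bounded. For large $\ell$ we have $z>A$ on it, so that $V^+\ge1\ge u$. We also have $V^-\le1-g\le u$ on it, because $g=1$ in $B_{R_1}$ and Lemma~\ref{le:ball} applies outside $B_{R_1}$. Lemma~\ref{le:comp} concludes the proof.
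\end{proof}

\subsection{A periodic barrier}
For $\omega>0$ and $a\in\R$, set
\begin{equation}\label{lambda}
\lambda_\omega(a):=\int_{\{|y_1-a|\le1\}}J(y)\,(1-\cos\omega y_2)\,dy.
\end{equation}
By Lemma~\ref{le:freq}, there is a sequence of frequencies $\omega\to0$ along which $\sup_a\lambda_\omega(a)\le C\lambda_\omega(0)$ and $\lambda_\omega(0)>0$. We call them \emph{good} frequencies. They replace any moment condition on $J$.

\begin{lemma}\label{le:per}
There are $B,\sigma,\eps_0>0$ with the following property. Let $a\in\R$ and $0<\eps\le\eps_0$. Let $\omega$ be a small enough good frequency, and put $\lambda:=\lambda_\omega(0)$, $\theta:=1-\cos\omega x_2$, $\tau:=\lambda(t-t_0)$ and
$$H:=a-\eps\sigma\tau-\eps(1-B\tau)\theta.$$
Then, for $0\le\tau\le1/(2B)$, \eqref{adm} holds with $h=\pm H$ and some $q=q(x_2)$ such that $0\le q\le C\lambda$.
\end{lemma}
\begin{proof}
Let $\mu_\omega(z):=\int J(y)\phi'(z+y_1)(1-\cos\omega y_2)\,dy$. We have
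$$|H(t,x'+y')-H(t,x')|^2\le2\eps^2(1-\cos\omega y_2)\le1.$$
We use Taylor's formula, the evenness of $J$ in $y_2$, \eqref{amalgam} and the fact that $\omega$ is good. They give a constant $C_1$, independent of $\omega$, such that
$$\zeta\lambda\oA\le\mu_\omega(z)\le C_1\lambda,\qquad\big|\pm\cN[\pm H]+\eps(1-B\tau)(1-\theta)\mu_\omega(z)\big|\le C_1\eps^2\lambda.$$
Since $\partial_tH=\eps\lambda(B\theta-\sigma)$ and $1/2\le1-B\tau\le1$, we obtain
$$\pm\big(\phi'(z)\partial_th-\cN[h]\big)\ge\eps\lambda\Big[\zeta\big(B\theta+\tfrac12\big)\oA-C_1\theta-\sigma\|\phi'\|-C_1\eps\Big].$$
Take $q:=\eps\lambda(\beta+C_1\theta/\gamma)$ with $\beta:=\zeta/(2\Lambda)$. As $\|L_0\theta\|\le\int J(y)(1-\cos\omega y_2)\,dy\to0$ when $\omega\to0$,
$$\cM q\ge\eps\lambda\Big[2\gamma\beta+C_1\theta-o(1)-\big(\tfrac\zeta2+\Lambda C_1\theta/\gamma\big)\oA\Big].$$
With $B:=\Lambda C_1/(\gamma\zeta)$, the sum of the two brackets is at least $2\gamma\beta-\sigma\|\phi'\|-C_1\eps-o(1)$. This is positive if $\sigma$, $\eps_0$ and $\omega$ are small.
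\end{proof}

\subsection{End of the proof of Theorem~\ref{th:main}}
We use a squeezing argument in the spirit of \cite{Ch}. Let $\mathcal A^\pm$ be the set of all $a\ge0$ such that
$$\limsup_{t\to+\infty}\ \sup_{\Ob}\Big[\pm\big(u-\phi(\xi\pm a)\big)-g\Big]\le0.$$
These two sets are closed, because $\phi$ is Lipschitz.

\step{Step 1. The sets $\mathcal A^\pm$ are not empty}
Let $\ell:=\ell_{\eta_0}$ and let $t_0$ be large. By Lemma~\ref{le:far}, $u\le\phi(\xi+a)+\eta_0$ at time $t_0$ for some large $a$. Lemma~\ref{le:transfer} with $h=a$ and $q=0$ gives $\mathcal A^+\ne\emptyset$.

Next, Lemma~\ref{le:far} provides a time at which $u\ge1-\eta_0$ on $\{x_1\ge-\ell-A\}$ outside a bounded set. By monotonicity and Lemma~\ref{le:ball}, this inequality holds on $\{x_1\ge-\ell-A\}\setminus B_{R_1}$ at every large time $t_0$. Hence $u(t_0,\cdot)\ge\phi(x_1+\ell)-g-\eta_0$ in $\Ob$. Lemma~\ref{le:transfer} with $h=\ell-ct_0$ and $q=0$ gives $\mathcal A^-\ne\emptyset$.

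\step{Step 2. They contain $0$}
Fix a sign and suppose that $a:=\min\mathcal A^\pm>0$. Fix $\eps\le\eps_0$ so small that $H\ge0$ in Lemma~\ref{le:per}. Let $\eta>0$ be small. Take $t_0$ so large that $t_0$ and $ct_0-a$ exceed $\ell_\eta$ and $\ell_{2\eta}$, and that $\pm(u-\phi(\xi\pm a))\le g+\eta/2$ at time $t_0$. By Lemma~\ref{le:far}, there is $R$ such that $|w(t_0,x)|\le\eta$ for $|x_2|\ge R$.

Only now do we choose the good frequency $\omega$. At time $t_0$ we have $H\ge a-\eps\omega^2R^2$ for $|x_2|\le R$, and $H\ge0$ elsewhere. So, for small $\omega$, we have $\pm(u-\phi(\xi\pm H))\le g+\eta$ in $\Ob$ at time $t_0$, and also $q\le\eta$. By Lemmas~\ref{le:transfer} and~\ref{le:per}, at time $t_1:=t_0+1/(2B\lambda)$,
$$\pm\big(u-\phi(\xi\pm a')\big)\le g+2\eta,\qquad\text{where }a':=a-\frac{\eps\sigma}{2B}+C\eta.$$
Lemma~\ref{le:transfer}, used from time $t_1$ with $h=\pm a'$ and $q=0$, shows that $a'+2C\eta\in\mathcal A^\pm$. The gain $\eps\sigma/(2B)$ does not depend on $\eta$. For small $\eta$ this contradicts the minimality of $a$.

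\step{Step 3. Conclusion}
We have proved that $\limsup_{t\to+\infty}\sup_{\Ob}(|w|-g)\le0$. With Lemma~\ref{le:far}, this gives \eqref{far}. It also gives $1-u_\infty\le g$. The stationary equation follows by letting $t\to\infty$ in \eqref{P}, as in the proof of Lemma~\ref{le:ball}.

Outside a large ball, $|u-u_\infty\phi(\xi)|\le|w|+g$ is small uniformly in $t$. So \eqref{unif} is equivalent to the locally uniform convergence of $u(t,\cdot)$ to $u_\infty$. By Dini's theorem, this is equivalent to the continuity of $u_\infty$.

Finally, $\Jd u_\infty-f(u_\infty)=\int k(\cdot,y)u_\infty(y)\,dy$. The right-hand side and $\Jd$ are continuous by (H3). Under \eqref{nondeg}, the derivative of $s\mapsto\Jd(x)s-f(s)$ is bounded below by a positive constant, so $u_\infty$ is continuous. \qed

\section{The large time profile of the disturbance}\label{s:gauss}

In this section $J$ is supported in $[0,R_J]$ and $f\in C^{1,1}$. We write $d(x):=\operatorname{dist}(x,K)$ and
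$$\cL v:=J_1*v-v-cv'+f'(\phi)v.$$

\subsection{Reduction to the whole space}

\begin{lemma}\label{le:exp}
There are $\nu,C>0$ such that:
\begin{itemize}
\item[(i)] $\phi'(z)\le Ce^{-\nu|z|}$ for all $z$;
\item[(ii)] $\|w(t)\|\le Ce^{\nu t}$ for $t\le0$, and $|w(t,x)|\le Ce^{Ct-\nu d(x)}$ for $t\ge0$;
\item[(iii)] $1-u\le C(e^{-\nu\xi}+e^{-\nu t}+e^{-\nu|x|})$ for $t\ge0$, without the last term if $u_\infty\equiv1$.
\end{itemize}
In {\rm(ii)} the constants depend on $(K,\delta)$ only through upper bounds for $\|\rho\|$ and $\max_Kx_1$.
\end{lemma}
\begin{proof}
(i) For small $\nu$ we have $\cL e^{-\nu|z|}\le0$ when $|z|\ge A$. For large $B$, the function $p:=\phi'-Be^{-\nu|z|}$ is negative on $[-A,A]$. It tends to $0$ at infinity and satisfies $\cL p\ge0$ outside $[-A,A]$. At a positive maximum we would have $\cL p<0$. So $p\le0$.

(ii) Note that $\rho=0$ where $d>R_J$. Use \eqref{basic} with $q=e^{\nu t}+\|w(t_0)\|e^{-\gamma(t-t_0)}$ and $h=\pm\zeta^{-1}\Lambda\int_{t_0}^tq$. By (i), after decreasing $\nu$, we have $|(L-L_0)\phi(z)|\le\|\rho\|\phi(ct+C)\le\gamma e^{\nu t}$ for $t\le-C$. So $\phi(z)\pm q$ are barriers for $u$ on $[t_0,-C]$. Letting $t_0\to-\infty$ gives the first bound. Since $J*e^{-d}\le e^{R_J}e^{-d}$, \eqref{duh} now yields $|w|\le Ce^{\nu t_0}+Ce^{C_2(t-t_0)-d(x)}$ for $t_0\le0\le t$. Take $t_0=-d(x)/(2C_2)$.

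(iii) By \eqref{far}, $u\ge1-2\eta_0$ on $\{\xi\ge A,\ |x|\ge R\}$ for some $R$. Let $p:=\min\{1,B(e^{-\nu\xi}+e^{-\nu t}+e^{-\nu|x|})\}$, with $B$ so large that $p=1$ outside this set and at $t=0$. Where $1-p>u$ we have $p<2\eta_0$, and so, for small $\nu$,
$$\cP(1-p)\le\big(\nu(1+c)+\|\Jd\|(e^{\nu R_J}-1)-2\gamma\big)p\le0.$$
Hence $u\ge1-p$. If $u_\infty\equiv1$, \eqref{unif} allows us to use the set $\{\xi\ge A,\ t\ge R\}$ instead, and to drop $e^{-\nu|x|}$.
\end{proof}

Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $t$, define on $\R^N$
$$W:=\vartheta(x_1+ct/2)\,w,\qquad U:=\phi(\xi)+W.$$
By \eqref{far}, $\|W(t)\|\to0$. The function $\cP_0U$ vanishes unless $|x_1+ct/2|\le R_J+1$. In this slab it is bounded by $C\sup_{|y|\le R_J}|w(t,x+y)|$. We estimate this quantity by (ii) when $|x'|$ exceeds a large multiple of $t$, and by (i) and (iii) otherwise. For a smaller $\nu\in(0,\gamma/2]$, we get
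\begin{equation}\label{forcing}
|\cP_0U|\le Ce^{-2\nu(t+|x'|)},\qquad|u-U|\le C\big(e^{-\nu t}+e^{-\nu|x|}\big).
\end{equation}
The second bound comes from (i) and (iii), and its last term is absent if $u_\infty\equiv1$. So Theorem~\ref{th:gauss} will follow once we find $m$ such that
\begin{equation}\label{goal}
t^{n/2}\,\|W(t)-m\phi'G_t\|\to0\quad\text{as }t\to+\infty.
\end{equation}

\subsection{The linearised equation}
We now regard functions of $x$ as functions of $(\xi,x')$. In these variables the equation $\partial_tv=L_0v+f'(\phi(x_1+ct))v$ defines a positive semigroup $S_t$ on bounded Borel functions. It commutes with translations in $x'$, and $S_t\phi'=\phi'$. By comparison, for $v\ge0$,
\begin{equation}\label{Sbounds}
e^{-(1+\Lambda)t}\big(e^{tJ*}v\big)(\xi-ct,x')\le S_tv(\xi,x')\le e^{\Lambda t}\big(e^{tJ*}v\big)(\xi-ct,x').
\end{equation}
The convolution square of $\min\{J,1\}$ is continuous and positive at $0$. So $\sum_{j\ge1}J^{*j}/j!$ has a positive lower bound on every ball. For each $R$ there is thus $c_R>0$ such that
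\begin{equation}\label{minor}
S_1v(\xi,x')\ge c_R\int_{[-R,R]^N}v(\xi+y_1,x'+y')\,dy\quad\text{for }v\ge0.
\end{equation}
Also, $\frac{\Lambda}{\zeta\gamma}(1-e^{-\gamma t})\phi'+e^{-\gamma t}$ is a supersolution, whence
\begin{equation}\label{lyap}
S_t1\le C\phi'+e^{-\gamma t}.
\end{equation}

\begin{lemma}\label{le:gap}
There is a finite positive measure $\psi$ on $\R$ with $\langle\psi,\phi'\rangle=1$ such that $\|S_tv-\langle\psi,v\rangle\phi'\|\le Ce^{-t/C}\|v\|$ for all bounded $v=v(\xi)$.
\end{lemma}
\begin{proof}
We use Harris' theorem in the following form \cite[Theorems 1.2 and 3.2]{HM}. Let $\Pi$ be a Markov kernel and let $V\ge0$ satisfy $\Pi V\le\beta V+C$ with $0<\beta<1$. Suppose that, on each sublevel set of $V$, the measures $\Pi(x,\cdot)$ dominate a common nonzero positive measure. Then $\Pi$ has an invariant probability $\pi$ with $\langle\pi,V\rangle<\infty$, and $\Pi^j\to\pi$ exponentially fast in the operator norm associated with $\sup|\cdot|/(1+V)$.

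Take $\Pi v:=S_1(\phi'v)/\phi'$ and $V:=1/\phi'$, whose sublevel sets are bounded. The two hypotheses follow from \eqref{lyap} and \eqref{minor}. With $\psi:=\pi/\phi'$ this proves the lemma for integer $t$, and \eqref{Sbounds} extends it to all $t$.
\end{proof}

We can now define the diffusion coefficient:
\begin{equation}\label{defD}
\mu(z):=\frac12\int J(y)\,y_2^2\,\phi'(z+y_1)\,dy,\qquad D:=\langle\psi,\mu\rangle>0.
\end{equation}
On bounded uniformly continuous functions of $\xi$, $S_t$ is a strongly continuous semigroup whose generator $\cL$ is a bounded perturbation of $-c\partial_\xi$. By Lemma~\ref{le:gap}, $\chi:=\int_0^\infty S_t(\mu-D\phi')\,dt$ belongs to its domain. So $\chi$ and $\chi'$ are bounded, and
\begin{equation}\label{chi}
\cL\chi=D\phi'-\mu.
\end{equation}

In the next lemma, $\psi$ acts on $\xi$ and the convolution acts on $x'$. The lemma makes up for the lack of parabolic smoothing. Its proof uses the splitting argument behind the zero--two law \cite{OS}.

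\begin{lemma}\label{le:smooth}
For each $\ell>0$, $\sup_{\|v\|\le1}\big\|S_tv-\phi'\,G_\ell*\langle\psi,S_tv\rangle\big\|\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $\tau_e$ be the translation by $e\in\R^n$. Let $\mathsf A$ be the average over $x'+[-1,1]^n$, and let
$$\mathsf Bv(\xi,x'):=\phi'(\xi)\,\frac{\int_0^1v(\xi+y,x')\,dy}{\int_0^1\phi'(\xi+y)\,dy}.$$
By \eqref{harnack} and \eqref{minor}, $S_1=\beta\mathsf B\mathsf A+(1-\beta)\mathsf B'$ for some $\beta\in(0,1)$ and some positive operator $\mathsf B'$. Both $\mathsf B$ and $\mathsf B'$ fix $\phi'$ and commute with $\mathsf A$ and $\tau_e$. The kernel of $\mathsf A^i$ is a product of even unimodal densities on $\R$, each bounded by $Ci^{-1/2}$. Hence $(\tau_e-1)\mathsf A^i$ has norm at most $C|e|i^{-1/2}$. Expanding $S_1^j$, we find for $|v|\le\phi'$ that
$$|(\tau_e-1)S_jv|\le\phi'\sum_{i=0}^j\binom ji\beta^i(1-\beta)^{j-i}\min\{2,C|e|i^{-1/2}\}.$$
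The sum tends to $0$ as $j\to\infty$. If only $\|v\|\le1$, then \eqref{lyap} lets us write $S_tv=v_1+v_2$ with $|v_1|\le C\phi'$ and $\|v_2\|\le e^{-\gamma t}$. As $S_t$ is uniformly bounded, it follows that
\begin{equation}\label{flat}
\sup_{\|v\|\le1,\ |e|\le R}\|(\tau_e-1)S_tv\|\to0\quad\text{as }t\to\infty,\text{ for every }R.
\end{equation}

Put $v_t:=S_tv$ and fix $s>0$. By \eqref{Sbounds} and \eqref{flat}, $v_{t+s}(\cdot,x')$ differs by a uniform $o(1)$ from the image under $S_s$ of the one-dimensional function $v_t(\cdot,x')$. By Lemma~\ref{le:gap}, $\|v_{t+s}-\phi'\langle\psi,v_t\rangle\|\le Ce^{-s/C}+o(1)$. Applying $\psi$, we see that $\langle\psi,v_t\rangle$ may be replaced here by $\langle\psi,v_{t+s}\rangle$. As $s$ is arbitrary, $\|v_t-\phi'\langle\psi,v_t\rangle\|\to0$ uniformly in $v$. By \eqref{flat}, convolution with $G_\ell$ changes $\langle\psi,v_t\rangle$ only by $o(1)$.
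\end{proof}

\subsection{Sub- and supersolutions with a corrector}
Correctors of the following type were used on lattices in \cite{HHV}. For smooth $h(t,x')$ and $z=\xi+h$, set
\begin{gather*}
\Phi[h]:=\phi(z)+\chi(z)\Delta h,\qquad\cH h:=\partial_th-D\Delta h,\\
\cE[h]:=\sup_{|y'|\le R_J}\big(|\nabla h|^2+|\nabla^2h|^2+|\partial_th|^2+|\nabla^3h|+|\Delta\partial_th|\big)(t,x'+y').
\end{gather*}
By Taylor's formula and the symmetry of $J$, the following hold up to errors $O(\cE[h])$:
\begin{align*}
\cN[h]&\simeq\mu(z)\Delta h,& L_0\big(\chi(z)\Delta h\big)&\simeq(J_1*\chi-\chi)(z)\Delta h,\\
\partial_t\big(\chi(z)\Delta h\big)&\simeq c\chi'(z)\Delta h,& f(\Phi[h])&\simeq f(\phi(z))+f'(\phi(z))\chi(z)\Delta h.
\end{align*}
By \eqref{chi}, $\cP_0\Phi[h]=\phi'(z)\cH h+O(\cE[h])$. So, by \eqref{fq}, if $q\ge0$ and $q+\|\chi\||\Delta h|\le3\eta_0$,
\begin{equation}\label{ansatz}
\pm\cP_0\big(\Phi[h]\pm q\big)\ge\pm\phi'(z)\cH h+\cM q-C_0\cE[h].
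\end{equation}

In the next two lemmas $\nu\in(0,\gamma/2]$ is arbitrary, $E:=e^{-\nu(t-t_0)}$, and the constants depend only on $(J,f,\nu)$. Given $t_0$ and $T\ge1$, define for $t\ge t_0$
\begin{gather*}
s:=t-t_0+T,\qquad r:=T/s,\qquad y:=x'/\sqrt s,\qquad F(y):=(1+|y|^2)^{-(n+3)/2},\\
Q:=r^{n/2}G_1(y)=T^{n/2}G_s(x'),\qquad P:=r^{n/2+1/4}F(y).
\end{gather*}
We note for later use that
\begin{equation}\label{Plow}
P\ge(1+t-t_0)^{-n/2-1/4}\,F(x'/\sqrt T).
\end{equation}

\begin{lemma}[Stability of Gaussian phases]\label{le:trap}
There are $\eps_1,T_1,C_*>0$ with the following property. Let $T\ge T_1$ and $\alpha^2+|\alpha|T^{-1/2}\le\eps\le\eps_1$. Suppose that $\pm\cP_0v\le\eps EP$ for $t\ge t_0$, and that $\pm(v-\phi(\xi+\alpha Q))\le\eps P$ at time $t_0$. Then
$$\pm\big(v-\phi(\xi+\alpha Q)\big)\le C_*\eps\,(P+Q)\quad\text{for all }t\ge t_0.$$
\end{lemma}
\begin{proof}
We have $\cH P=s^{-1}r^{n/2+1/4}\big[-(\frac n2+\frac14)F-\frac12y\cdot\nabla F-D\Delta F\big]$. The bracket is equivalent to $\frac54F$ as $|y|\to\infty$, so it is at least $F-C_1G_1$ for some $C_1$. Since $\cH Q=0$, the function $Z:=P+4C_1(1-r^{1/4})Q$ satisfies $\cH Z\ge P/s$. Set
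$$h:=\alpha Q\pm B\eps(2-E)Z,\qquad q:=B'\eps\,(E+1/s)P,\qquad B:=\frac{\Lambda B'}{\nu\zeta}.$$
Then $\pm\cH h\ge B\nu\eps(E+1/s)P=\Lambda q/\zeta$. Also $\partial_tq-L_0q\ge-(\nu+CT^{-1/2})q$. Thus, for large $T_1$,
$$\pm\phi'(z)\cH h+\cM q\ge\gamma q.$$

We turn to the error terms. With $a:=|\alpha|+B\eps$ and $\bar F:=r^{n/2}F(y)$, we have
$$|\nabla^jh|\le Cas^{-j/2}\bar F\quad(j\le3),\qquad|\partial_th|+s|\Delta\partial_th|\le Ca(E+1/s)\bar F.$$
Moreover $\bar F^2\le P$ and $s^{-1/2}\bar F\le T^{-1/2}P$. If $B^2\eps_1\le1$ and $T_1\ge B^2$, then $a^2+aT^{-1/2}\le6\eps$. Therefore
$$\cE[h]\le C_2\eps(E+1/s)P,\qquad|\Delta h|\le C_2\eps P,$$
where $C_2$ does not depend on $B'$. Choose $B'$ with $\gamma B'\ge1+C_2(C_0+\|\chi\|)$, then $\eps_1$ small and $T_1$ large. By \eqref{ansatz}, $V^\pm:=\Phi[h]\pm q$ satisfies $\pm\cP_0V^\pm\ge\eps EP$. At time $t_0$,
$$\pm\big(V^\pm-\phi(\xi+\alpha Q)\big)\ge q-\|\chi\||\Delta h|\ge\eps P.$$
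At all times, $|V^\pm-\phi(\xi+\alpha Q)|\le C\eps(P+Q)$. Lemma~\ref{le:comp} concludes the proof.
\end{proof}

The second barrier accepts general phases, at the price of an error which does not decay. It relies on the Cole--Hopf transform, as in the local case \cite{RR}.

\begin{lemma}[Slowly varying phases]\label{le:CH}
There are $\kappa,\eps_2,C>0$ and, for each $M$, a constant $C_M$, with the following property. Let $b\in L^\infty(\R^n)$ satisfy $\|b\|\le M$ and $\pm\kappa b\ge-1/2$. Let $\ell\ge C_M$ and $C_M\|b\|\ell^{-1/2}\le\eps\le\eps_2$, and set
$$H:=\pm\kappa^{-1}\log\big(1\pm\kappa\,G_{\ell+t-t_0}*b\big).$$
If $\pm\cP_0v\le\eps E$ for $t\ge t_0$ and $\pm(v-\phi(\xi+H))\le\eps$ at time $t_0$, then $\pm(v-\phi(\xi+H))\le C\eps$ for all $t\ge t_0$.
\end{lemma}
\begin{proof}
Let $B:=C_0/\gamma$, $\kappa:=\Lambda B/(D\zeta)$ and, in this proof, $s:=\ell+t-t_0$. We have $\pm\cH H=\kappa D|\nabla H|^2$. Also $|\partial_t^i\nabla^jH|\le\beta s^{-i-j/2}$ for $2i+j\le4$, where $\beta=C_M'\|b\|$. Choose $C_M$ so that the hypotheses imply $(\beta+\beta^2)\ell^{-1/2}\le\eps$ and $\ell\ge2/\gamma$. Set
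$$q_0(t):=B'\eps\big(E+\ell^{1/2}s^{-3/2}\big),\qquad q:=B|\nabla H|^2+q_0,\qquad h:=H\pm\frac\Lambda\zeta\int_{t_0}^tq_0.$$
Then $\pm\cH h=\Lambda q/\zeta$ and $\dot q_0\ge-\gamma q_0$. Moreover,
$$\cE[h]\le|\nabla H|^2+C\eps\ell^{1/2}s^{-3/2}+Cq_0^2,\qquad\big|(\partial_t-L_0)|\nabla H|^2\big|\le C\eps\ell^{1/2}s^{-3/2},$$
and $|\nabla H|^2+|\Delta H|\le C\eps$. By \eqref{ansatz}, $V^\pm:=\Phi[h]\pm q$ satisfies
$$\pm\cP_0V^\pm\ge\gamma q_0-C\eps\ell^{1/2}s^{-3/2}-Cq_0^2\ge\eps E,$$
provided $B'$ is large and then $\eps_2$ is small. For large $B'$ we also have $\pm(V^\pm-\phi(\xi+H))\ge\eps$ at time $t_0$. Since $\int_{t_0}^\infty q_0\le C\eps$, we have $|V^\pm-\phi(\xi+H)|\le C\eps$ at all times. Apply Lemma~\ref{le:comp}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:gauss}}
By \eqref{forcing} and \eqref{Plow}, for all large $t_0$ and all $T\ge1$,
\begin{equation}\label{forcing2}
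|\cP_0U|\le Ce^{-2\nu t_0}EP\quad\text{for }t\ge t_0.
\end{equation}
This gives the differential inequality required in each use of Lemmas~\ref{le:trap} and~\ref{le:CH} below.

\step{Step 1. The order of magnitude}
Since $\|W(t)\|\to0$, we can fix a large $t_0$ with $\|W(t_0)\|\le\eps_1\min_{|y|\le1}F$. By Lemma~\ref{le:exp}(ii), $W(t_0)$ decays exponentially in $x'$. So $|W(t_0)|\le\eps_1F(x'/\sqrt T)$ for some large $T$. Lemma~\ref{le:trap} with $\alpha=0$ gives, for large $t$,
\begin{equation}\label{apriori}
|W(t)|\le Ct^{-n/2}\big(G_2+t^{-1/4}F\big)(x'/\sqrt t).
\end{equation}

\step{Step 2. At each large time, $W$ is close to some Gaussian}
Let $b_T:=\langle\psi,W(T)\rangle$ and $m_T:=\int b_T\,dx'$. By \eqref{apriori},
\begin{equation}\label{bT}
\|b_T\|\le CT^{-n/2},\qquad|m_T|\le C,\qquad\int|x'|\,|b_T|\,dx'\le C\sqrt T.
\end{equation}
For fixed $\tau$, Duhamel's formula gives $\|W(T)-S_\tau W(T-\tau)\|=O(T^{-n})$ as $T\to\infty$. Taking $\tau$ large in Lemma~\ref{le:smooth}, we deduce that, for every fixed $\ell$,
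$$\|W(T)-\phi'\,G_\ell*b_T\|=o(T^{-n/2}).$$
Apply Lemma~\ref{le:CH} with both signs, with $t_0=T$, $b=b_T$, $M=1$ and $\eps=C\ell^{-1/2}T^{-n/2}$. Here $H=G_{\ell+t-T}*b_T+O(T^{-n})$. For $\ell$ large, and $T$ large depending on $\ell$, we get
$$\|W(t)-\phi'\,G_{\ell+t-T}*b_T\|\le C\ell^{-1/2}T^{-n/2}\quad\text{for all }t\ge T.$$
Let $t=jT$, with $j\ge2$ fixed. By \eqref{bT}, $\|G_{\ell+t-T}*b_T-m_TG_t\|\le Cj^{-1/2}t^{-n/2}$ when $T\ge\ell$. Letting $T\to\infty$ and then $\ell\to\infty$, we obtain
\begin{equation}\label{near}
\limsup_{t\to\infty}\ t^{n/2}\|W(t)-m_{t/j}\,\phi'G_t\|\le Cj^{-1/2}.
\end{equation}

\step{Step 3. The mass converges}
Let $\eta>0$. If $j$ is large, then for all large $T$ the number $m':=m_{T/j}$ satisfies
$$|U(T)-\phi(\xi+m'G_T)|\le\eta\,T^{-n/2}F(x'/\sqrt T).$$
Indeed, for $|x'|\ge R\sqrt T$ with $R=R(\eta)$ large, this follows from \eqref{apriori} and $|m'|\le C$. For $|x'|\le R\sqrt T$ it then follows from \eqref{near}. If $T$ is large, Lemma~\ref{le:trap} applies with $t_0=T$, $\alpha=m'T^{-n/2}$ and $\eps=\eta T^{-n/2}$. Since $\alpha Q=m'G_t$, it gives
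$$\limsup_{t\to\infty}\ t^{n/2}\|W(t)-m'\phi'G_t\|\le C\eta.$$
The numbers $m'$ obtained for two values $\eta,\tilde\eta$ thus differ by at most $C(\eta+\tilde\eta)$. They have a limit $m$ as $\eta\to0$, and \eqref{goal} follows. \qed

\section{On the role of the obstacle and of the distance}\label{s:geom}

\subsection{A wide wall: proof of Theorem~\ref{th:opt}}
The idea is that the front is delayed on the whole shadow of the wall, whereas it can be advanced only near the edge. In this proof no constant depends on $R$. Those of Lemma~\ref{le:exp}(i)--(ii) do not, since $\|\rho\|\le1$.

Set $v:=\max\{u,\phi(\xi-1)\}$ in $\Ob$ and $v:=\phi(\xi-1)$ elsewhere. For some $\nu\in(0,\gamma/2]$ and all $t\ge0$,
\begin{equation}\label{wall}
\cP_0v\le Ce^{-2\nu t}\,\one_{\{d\le R_J\}}.
\end{equation}
Indeed, where $d>R_J$ the function $v$ is the maximum of two solutions. Where $d\le2R_J$ we have $1-v\le Ce^{-2\nu t}$. This bounds $L_0v$ and $f(v)$ on $\{d\le R_J\}$. It also bounds $\partial_tv$ from above there, because $\partial_tu\le1-u+f(u)$ and $\phi'$ decays exponentially.

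\step{Step 1. The shadow}
Let $\eta>0$ be small. By Lemma~\ref{le:exp}(ii), $u\le\eta/2$ on $\{x_1\le0\}$ at some time $t_-$ independent of $R$. Let $V:=1$ for $x_1\ge0$, and
$$V:=\min\big\{1,\ \eta/2+e^{B(t-t_-)+|x'|_\infty-R+R_J}\big\}\quad\text{for }x_1<0.$$
A point where $V<1$ interacts only with points of $\{x_1<0\}$. As $f(\eta/2)\le0$, we get $\cP V\ge0$ there if $B=e^{R_J}+\Lambda$. So $u\le V$ for $t\ge t_-$. Moreover $\phi(\xi-1)\ge1-\eta$ on $\{x_1\ge0\}$ for large $t$. For each large $t$ there is thus $\ell_0=\ell_0(t,\eta)$ such that
\begin{equation}\label{shadow}
v(t,x)\le\phi(\xi-1)+\eta\quad\text{if }|x'|_\infty\le R-\ell_0.
\end{equation}

\step{Step 2. The edge}
Fix a large time $t_1$, and let $\Sigma(l):=\{x':||x'|_\infty-R|\le l\}$. By \eqref{shadow} and Lemma~\ref{le:exp}(ii), there are $a$ and $l$ such that $v\le\phi(\xi+a\one_{\Sigma(l)})+\eta$ at time $t_1$.

Let $b:=M\one_{\Sigma(l+\sqrt\ell)}$. On $\Sigma(l)$ we have $G_\ell*b\ge M\int_{|y|\le1}G_1$. We can therefore fix $M$, independently of $\ell$, such that $\kappa^{-1}\log(1+\kappa G_\ell*b)\ge a$ on $\Sigma(l)$. We then fix $\ell$ so large that Lemma~\ref{le:CH} applies from time $t_1$, with the upper sign and $\eps=\eta$. The support of $b$ lies in $2n$ slabs of fixed width, so $\|H(t)\|\to0$ uniformly in $R$. Hence there is $t_2=t_2(\eta)$ such that
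\begin{equation}\label{edge}
v\le\phi(\xi)+C_3\eta\quad\text{for }t\ge t_2,
\end{equation}
where $C_3\ge1$ does not depend on $\eta$.

\step{Step 3. Conclusion}
Fix $\alpha<0$ and $\eps:=|\alpha|\phi'(0)/(2C_*)$, with $|\alpha|$ so small that $2\alpha^2\le\eps\le\eps_1$ and $|\alpha|G_1(0)\le1$. Fix $Y$ such that $|\alpha|\|\phi'\|G_1(y)\le\frac\eps2F(y)$ for $|y|\ge Y$. Put
$$T:=\Big(\frac R{2Y}\Big)^2,\qquad F_0:=\min_{|y|\le4\sqrt nY}F,\qquad\eta:=\frac{\eps F_0}{2C_3}.$$
We take $t_0\ge t_2$ large, and then $R$ large. By \eqref{wall} and \eqref{Plow}, $\cP_0v\le\eps EP$ for $t\ge t_0$.

We claim that $v\le\phi(\xi+\alpha Q)+\eps P$ at time $t_0$. For $|x'|\le R/2$ this follows from \eqref{shadow}. For $|x'|\ge R/2$ it suffices, by the choice of $Y$, to have $v\le\phi(\xi)+\frac\eps2P$. This follows from \eqref{edge} if $|x'|\le2\sqrt nR$. Otherwise $d(x)\ge|x'|/2$, and it follows from Lemma~\ref{le:exp}(ii).

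So Lemma~\ref{le:trap} applies. At $\xi=0$, $x'=0$ it gives, as $t\to\infty$,
$$w\le\big(\alpha\phi'(0)+C_*\eps+o(1)\big)\,T^{n/2}G_t(0).$$
Comparing with \eqref{gauss}, we find $m\le\frac\alpha2T^{n/2}=-c_0R^{N-1}$. \qed

\subsection{A thin bottle: proof of Theorem~\ref{th:geo}}
Blocking by a narrow channel goes back to \cite{BHM}, and to \cite{BC2} for nonlocal operators. We add a wall so thin that Euclidean jumps hardly see it.

Let $J$ be Lipschitz, non-increasing, positive on $[0,1)$ and zero on $[1,\infty)$, with unit mass in $\R^N$. For small $0<\tau<\eps$, set
\begin{gather*}
\mathcal C:=(-1,0)\times(-1,1)^n,\qquad\mathcal T:=[0,\infty)\times(-\eps,\eps)^n,\\
K:=\{x\notin\mathcal C\cup\mathcal T:\ \operatorname{dist}_\infty(x,\mathcal C\cup\mathcal T)\le\tau,\ x_1\le3\}.
\end{gather*}
The set $\Omega$ is a connected Lipschitz domain, so $d_\Omega(x,y)\le C_{\eps,\tau}|x-y|$. For both distances, $x\mapsto k(x,\cdot)$ is thus bounded and Lipschitz with values in $L^1$, which gives the Besov condition of \cite{BC}. The covering property holds because $J>0$ near $0$.

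Each point of $\Ob$ lies in a box contained in $\Ob$ with sides $\frac12,\eps,\dots,\eps$. Hence $\Jd\ge c_1\eps^n$ with $c_1:=J(3/4)/2$. We take
$$f(s):=c_1\eps^n\,s(1-s)(s-1/4).$$
Then \eqref{nondeg} holds. Also $J\in W^{1,1}(\R^N)$, $\max f'<1$ and $\int_0^1f>0$, so a front with $c>0$ exists \cite{BFRW,Ch}. All the assumptions of \cite[Theorem 2.1]{BC} are satisfied.

\step{Step 1. The geodesic distance}
Let $\sigma\in(0,1/8)$ and $\mathcal T_\sigma:=\overline{\mathcal T}\cap\{0<x_1\le1-\sigma\}$. Define $V:=1/8$ in $\overline{\mathcal C}$, $V:=1/8+\sigma$ in $\mathcal T_\sigma$, and $V:=1$ elsewhere. Points of $\overline{\mathcal C}\cup\mathcal T_\sigma$ interact only with the inside of the bottle. In $\overline{\mathcal C}$,
$$LV\le2\sigma J(0)(2\eps)^n\le-f(1/8),$$
provided $\sigma$ is fixed small enough, independently of $\eps$ and $\tau$. For $x\in\mathcal T_\sigma$, $y\in\mathcal C$ and small $\eps$, we have $d_\Omega(x,y)\le|x|+|y|\le1-\sigma/2+|y|$. So, in $\mathcal T_\sigma$,
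$$LV\le-\sigma\int_{\mathcal C}J(1-\sigma/2+|y|)\,dy+2J(0)(2\eps)^n\le0\le-f(V),$$
provided $\eps$ is fixed small enough, independently of $\tau$. By \eqref{past}, $u\le V$ for very negative times, hence for all times. Thus $u_\infty\le1/8$ in $\mathcal C$.

If $u_\infty(x)=1$ at some point, then $u_\infty=1$ on $\operatorname{supp}k(x,\cdot)$, and so everywhere. This is impossible. As $u_\infty\ge u>0$, we get $0<u_\infty<1$.

\step{Step 2. The Euclidean distance}
Now $J$, $\eps$ and $f$ are fixed, and $\|\rho\|\le J(0)|K|\to0$ as $\tau\to0$. For small $\tau$, Lemma~\ref{le:ball} gives $u_\infty\equiv1$. \qed

\appendix
\section{Estimates on radial kernels}

\begin{lemma}\label{le:star}
For every rotation invariant probability measure $\sigma$ on $\R^N$, $N\ge2$, we have $\|\sigma*p\|_*\le C_N\|p\|_*$.
\end{lemma}
\begin{proof}
By the layer-cake formula, $|p|\le\int_0^{\|p\|}\one_{\overline B_{r(s)}}ds$ with $\int r(s)\,ds=\|p\|_*$. It thus suffices to treat $p=\one_{\overline B_r}$, with $\sigma$ uniform on a sphere of radius $R$. If $R\le2r$, then $\sigma*p\le\one_{\overline B_{3r}}$. Otherwise $\sigma*p\le C(r/R)^{N-1}\one_{B_{2R}}$. In both cases $\|\sigma*p\|_*\le Cr$.
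\end{proof}

\begin{prop}\label{prop:rho}
Suppose that $\Jd$ is bounded. Then $\|\rho\|_*<\infty$ if $J$ is compactly supported, or if $\delta$ is Euclidean, or if $J$ is non-increasing.
\end{prop}
\begin{proof}
In the first case $\rho$ is bounded and has compact support. In the second, $\rho\le J*\one_K$ and Lemma~\ref{le:star} applies.

In the third, let $K\subset B_R$ with $R\ge1$. Going round $B_R$ along a polygonal path gives $\delta(x,y)\le|x-y|+\pi R$ for $|x|,|y|\ge R$. Let $s:=|x|\ge2R$. The two kernels differ only when $[x,y]$ meets $B_R$. In that case $|x-y|\ge s/2$, and $y-x$ lies in a cone of solid angle at most $Cs^{1-N}$. Hence
$$\rho(x)\le CJ(s/2)+Cs^{1-N}\int_{s/2}^\infty\big(J(r)-J(r+\pi R)\big)r^{N-1}dr.$$
The right-hand side is non-increasing in $s$. Its integral over $s\ge2R$ is at most
$$C+C\int_R^\infty\big(J(r)-J(r+\pi R)\big)r^Ndr\le C+C\int_R^\infty J(r)\,r^{N-1}dr<\infty.\qedhere$$
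\end{proof}

\begin{lemma}\label{le:freq}
Let $\lambda_\omega$ be defined by \eqref{lambda}. There are arbitrarily small $\omega>0$ such that $\lambda_\omega(0)>0$ and $\sup_a\lambda_\omega(a)\le C_N\lambda_\omega(0)$.
\end{lemma}
\begin{proof}
Write a random vector with density $J$ as $\mathsf r\,\Theta$, where $\Theta$ is uniform on the unit sphere and independent of $\mathsf r>0$. Let $\beta_i:=\mathbb P(2^i\le\mathsf r<2^{i+1})$. Since $\beta_i\to0$, there are arbitrarily large $j\ge2$ with $\beta_j=\sup_{i\ge j}\beta_i$. For such a $j$, put
$$\omega_0:=2^{-j},\qquad S:=\mathbb E\big[\min\{1,1/\mathsf r\}\min\{1,\omega_0^2\mathsf r^2\}\big]>0.$$
Note that $\omega_0\beta_j\le2S$.

The mean of $1-\cos\omega y_2$ over $\omega\in(0,\omega_0)$ is at least $C^{-1}\min\{1,\omega_0^2y_2^2\}$. Moreover $\mathbb P(|r\Theta_1|\le1,\ |\Theta_2|\ge1/2)\ge C^{-1}\min\{1,1/r\}$. So $\lambda_\omega(0)\ge S/C$ for some $\omega\in(0,\omega_0)$.

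On the other hand, $\lambda_\omega(a)\le2\,\mathbb E\,I(\mathsf r)$, where
$$I(r):=\mathbb E\big[\one_{\{|r\Theta_1-a|\le1\}}\min\{1,\omega_0^2r^2\Theta_2^2\}\big].$$
The density of $\Theta_1$ is proportional to $(1-s^2)^{(N-3)/2}$, and $|\Theta_2|\le(1-\Theta_1^2)^{1/2}$. Hence
$$\mathbb E\big[\one_{\{|r\Theta_1-a|\le1\}}|\Theta_2|\big]\le C\min\{1,1/r\}.$$
For $r<2^j$ this gives $I(r)\le C\omega_0^2r^2\min\{1,1/r\}$. For $r\ge2^j$ it gives $I(r)\le C\omega_0$, because $\min\{1,X^2\}\le|X|$. In addition, $I(r)=0$ if $r<|a|-1$, and $I(r)\le C/r$ if $r\ge2|a|+2$. The remaining radii $r\ge2^j$ belong to $[|a|/2,4|a|)$, which meets at most four dyadic intervals. Altogether,
$$\lambda_\omega(a)\le CS+C\omega_0\sup_{i\ge j}\beta_i\le CS\le C\lambda_\omega(0).\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFRW} P.~W. Bates, P.~C. Fife, X.~Ren and X.~Wang. Traveling waves in a convolution model for phase transitions. \emph{Arch. Rational Mech. Anal.}, 138:105--136, 1997.

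\bibitem{BHM} H.~Berestycki, F.~Hamel and H.~Matano. Bistable traveling waves around an obstacle. \emph{Comm. Pure Appl. Math.}, 62:729--788, 2009.

\bibitem{BC2} J.~Brasseur and J.~Coville. A counterexample to the Liouville property of some nonlocal problems. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37:549--579, 2020.

\bibitem{BC} J.~Brasseur and J.~Coville. Propagation phenomena with nonlocal diffusion in presence of an obstacle. arXiv:2004.13360, 2020.

\bibitem{BCHV} J.~Brasseur, J.~Coville, F.~Hamel and E.~Valdinoci. Liouville type results for a nonlocal obstacle problem. \emph{Proc. London Math. Soc.}, 119:291--328, 2019.

\bibitem{Ch} X.~Chen. Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations. \emph{Adv. Differential Equations}, 2:125--160, 1997.

\bibitem{Fa} G.~Faye. Multidimensional stability of planar traveling waves for the scalar nonlocal Allen--Cahn equation. \emph{Discrete Contin. Dyn. Syst.}, 36:2473--2496, 2016.

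\bibitem{FM} P.~C. Fife and J.~B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Rational Mech. Anal.}, 65:335--361, 1977.

\bibitem{Fi} R.~A. Fisher. The wave of advance of advantageous genes. \emph{Ann. Eugenics}, 7:355--369, 1937.

\bibitem{HM} M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, pages 109--117. Birkh\"auser, 2011. arXiv:0810.2777.

\bibitem{HHV} A.~Hoffman, H.~J. Hupkes and E.~S. Van Vleck. Entire solutions for bistable lattice differential equations with obstacles. \emph{Mem. Amer. Math. Soc.}, 250, 2017.

\bibitem{Ka} T.~Kapitula. Multidimensional stability of planar travelling waves. \emph{Trans. Amer. Math. Soc.}, 349:257--269, 1997.

\bibitem{KPP} A.~N. Kolmogorov, I.~G. Petrovskii and N.~S. Piskunov. \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. \emph{Bull. Univ. \'Etat Moscou, S\'er. Internat. A}, 1:1--26, 1937.

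\bibitem{MNT} H.~Matano, M.~Nara and M.~Taniguchi. Stability of planar waves in the Allen--Cahn equation. \emph{Comm. Partial Differential Equations}, 34:976--1002, 2009.

\bibitem{OS} D.~Ornstein and L.~Sucheston. An operator theorem on $L_1$ convergence to zero with applications to Markov kernels. \emph{Ann. Math. Statist.}, 41:1631--1639, 1970.

\bibitem{QLS} S.-X. Qiao, W.-T. Li and J.-W. Sun. Propagation phenomena for nonlocal dispersal equations in exterior domains. arXiv:2005.01307, 2020.

\bibitem{RW} B.~de Rijk and J.~van Winden. Stability and dynamics of planar fronts in reaction-diffusion systems under nonlocalized perturbations. arXiv:2601.05832, 2026.

\bibitem{RR} J.-M. Roquejoffre and V.~Roussier-Michon. Nontrivial large-time behaviour in bistable reaction-diffusion equations. \emph{Ann. Mat. Pura Appl.}, 188:207--233, 2009.

\bibitem{Sh} W.-J. Sheng. Propagation phenomena in spatial periodic bistable reaction-diffusion equations around an obstacle. arXiv:2611.10820, 2026.

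\bibitem{Xin} J.~X. Xin. Multidimensional stability of traveling waves in a bistable reaction-diffusion equation, I. \emph{Comm. Partial Differential Equations}, 17:1889--1899, 1992.

\bibitem{YS} Y.-Y. Yan and W.-J. Sheng. Transition fronts of monotone bistable reaction-diffusion systems around an obstacle. arXiv:2603.22890, 2026.

\end{thebibliography}

\end{document}
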